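\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{peeling}{Peeling Lemma}
\newtheorem*{widthlemma}{Width Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\rk}{rk}

\title{A Short Proof that Independent Set Polytopes\\ Have Exponential Extension Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, elementary proof that the independent set polytope of an explicit bounded-degree $N$-node graph has extension complexity $2^{\Omega(N)}$. This implies the $2^{\Omega(N/\log N)}$ bound of G\"o\"os, Jain, and Watson, and matches the optimal bound obtained in a recent preprint. The main step is a half-page induction, using only Bessel's inequality, that turns a nonnegative factorization into a nonnegative combination of conjunctions.
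\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Auxiliary variables can greatly reduce the number of inequalities in a linear program. The limit of this saving for a polytope $P$ is its \emph{extension complexity} $\xc(P)$, the least number of facets of a polytope that projects onto $P$. Yannakakis~\cite{Yan91} related $\xc(P)$ to nonnegative matrix factorization. Through this connection, Fiorini et al.~\cite{FMPTW15} proved exponential lower bounds for the cut polytope and its relatives, and Rothvo\ss~\cite{Rot17} proved one for the matching polytope. These bounds are exponential in the square root of the dimension. A counting argument shows that some $0/1$-polytopes in $\R^N$ have extension complexity $2^{\Omega(N)}$~\cite{Rot13}, but it supplies no example.

\paragraph{Past the square root.}
The \emph{independent set polytope} $P_K$ of a graph $K$ is the convex hull of the indicator vectors of its independent sets. G\"o\"os, Jain, and Watson~\cite{GJW18} constructed bounded-degree $N$-node graphs with $\xc(P_K)\ge 2^{\Omega(N/\log N)}$. Their proof uses edge-disjoint routing in expanders, a gadget with special symmetries, and an information complexity analysis of inputs that violate one, three, or seven parity constraints. Much more recently, OpenAI~\cite{Ope26} proved an exponential lower bound for semidefinite formulations of matching. A subsequent preprint~\cite[Theorem~B.1]{BI26} obtains $2^{\Omega(N)}$ for both linear and semidefinite formulations of explicit independent set polytopes.

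\subsection{Our result}

We give a short proof of the theorem of~\cite{GJW18}, without the logarithm.

\begin{theorem}\label{thm:main}
For all large $N$, one can construct in polynomial time an $N$-node graph $K$ of bounded degree with $\xc(P_K)\ge 2^{\Omega(N)}$.
\end{theorem}

The exponent is optimal up to a constant factor, since $P_K$ has at most $2^N$ vertices. In view of~\cite{BI26}, our contribution is the proof and not the bound. The only outside results we need are Farkas's Lemma and the existence of explicit expanders.

Our graphs come from the construction in~\cite{GJW18}, with its $3$-bit edge labels replaced by $m$-bit labels for a large constant $m$. We do not address the conjecture made there that the bound $2^{\Omega(N)}$ holds for the original graphs.

\subsection{Our approach}\label{sec:approach}

The hard inequalities express that every input violates one of the Tseitin parity constraints on an expander. Their slack is $f\coloneqq(\text{number of violations})-1$, composed with a constant-size gadget. We prove two statements about writing $f$ as a nonnegative combination of conjunctions.
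\begin{enumerate}
\item A small extended formulation yields such a combination whose coefficients decay exponentially with the width of the conjunction (Section~\ref{sec:comm}).
\item In every such combination, the conjunctions of linear width have total weight at least $1$ (Section~\ref{sec:query}).
\end{enumerate}
There are only $3^n$ conjunctions on $n$ variables, so the statements conflict once the decay is fast enough. A large constant gadget makes it so.

The first statement rests on a simple operation. A nonnegative function of one bit is the sum of its minimum, which does not read the bit, and a nonnegative remainder, which does. When the bit is a randomly chosen one out of $m$, Bessel's inequality makes the remainder small. We repeat this operation once for each coordinate.

\paragraph{Related techniques.}
The graph and its inequalities (Section~\ref{sec:reduction}) are from~\cite{GJW18}, which builds on~\cite{GP18,FGLSS96}. The second statement is proved with Grigoriev's functional for Tseitin contradictions~\cite{Gri01}. Averaging a factorization and testing it against such a functional is the method of Chan et al.~\cite{CLRS16} and Lee, Raghavendra, and Steurer~\cite{LRS15}. Approximations of rank-one matrices by nonnegative combinations of conjunctions were developed in~\cite{GLMWZ16,KMR17}, using entropy arguments and gadgets that grow with $n$.

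The closest argument we know is in~\cite{Ope26}. It also combines Tseitin constraints with a large constant gadget, treats one coordinate at a time using a variance bound, and absorbs a loss of $2^{O(n)}$. It works with sums of squares of matrix-valued functions, controlled by an orthogonal splitting lemma and a fourth-order potential. Our Peeling Lemma is a counterpart of its Fourier smoothing theorem for nonnegative factorizations, in which taking a minimum replaces these tools. Of~\cite{BI26} we have seen only the discussion of the result quoted above, not the proofs. We therefore cannot compare our argument with that one or rule out an overlap.

\subsection{Background}

All expectations are over uniform distributions, and $\|a\|\coloneqq(\E\,a^2)^{1/2}$.

\emph{Nonnegative rank.}
For a nonnegative matrix $M$, let $\rk^+(M)$ be the least $r$ such that $M(x,y)=\sum_{i=1}^r a_i(x)b_i(y)$ for some nonnegative functions $a_i,b_i$.

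\begin{fact}[\cite{Yan91}]\label{fact:yan}
Let the rows of $M$ be indexed by points of a polytope $P$ and the columns by linear inequalities valid on $P$, each entry being the slack of the inequality at the point. Then $\rk^+(M)\le\xc(P)+1$.
\end{fact}

\begin{proof}
Let $Q$ project onto $P$, and let $\ell_1,\dots,\ell_r$ be the slack functions of the facets of $Q$. The slack of a valid inequality pulls back to a nonnegative affine function on $Q$. By Farkas's Lemma, it is a nonnegative combination of $1,\ell_1,\dots,\ell_r$ on $Q$. Evaluate this identity at a fixed preimage of each point.
\end{proof}

\emph{Expanders.}
For a set $U$ of nodes, $\delta(U)$ is the set of edges with exactly one endpoint in $U$.

\begin{fact}[\cite{Mar73,GG81}; see {\cite[\S8]{HLW06}}]\label{fact:exp}
There is a constant $\eta>0$ such that, for every square $k\ge4$, one can construct in time polynomial in $k$ a simple $k$-node graph of degree at most $8$ in which $|\delta(U)|\ge\eta|U|$ whenever $|U|\le k/2$.
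\end{fact}

(The cited graphs are $8$-regular multigraphs. Removing loops and merging parallel edges shrinks each cut by a factor of at most $8$.)

\emph{Conjunctions.}
A \emph{conjunction} is a string $C\in\{*,+1,-1\}^n$, viewed as a function on $\{\pm1\}^n$: we set $C(z)=1$ if $C_i\in\{*,z_i\}$ for all $i$, and $C(z)=0$ otherwise. It \emph{reads} the coordinates $i$ with $C_i\ne *$, and their number is its \emph{width} $|C|$.

\section{Tseitin Problem}\label{sec:tseitin}

\subsection{Query version}

Let $G=(V,E)$ be a connected graph with an odd number $k\ge3$ of nodes and with $n$ edges. We identify $E$ with $[n]$. For $z\in\{\pm1\}^E$, $v\in V$, and $U\subseteq V$, define
\[
s_v(z)\coloneqq-\prod_{e\ni v}z_e
\qquad\text{and}\qquad
s_U\coloneqq\prod_{v\in U}s_v .
\]
Since $z_e^2=1$, we have
\begin{equation}\label{eq:chars}
s_U(z)=(-1)^{|U|}\prod_{e\in\delta(U)}z_e
\qquad\text{and}\qquad
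s_U\,s_{U'}=s_{U\sd U'} .
\end{equation}
We say that $z$ \emph{violates} $v$ if $s_v(z)=-1$. As $k$ is odd, $s_V=-1$, so every $z$ violates some node. The number of violations minus one,
\[
f_G(z)\coloneqq\sum_{v\in V}\frac{1-s_v(z)}{2}-1,
\]
therefore takes values in $[0,k]$.

\subsection{Communication version}

We use the \emph{index gadget} $g\colon\calX\times\calY\to\{\pm1\}$, where $\calX\coloneqq\{\pm1\}^m$, $\calY\coloneqq[m]$, and $g(u,j)\coloneqq u_j$. For $x\in\calX^n$ and $y\in\calY^n$, let $g^n(x,y)\coloneqq(g(x_1,y_1),\dots,g(x_n,y_n))$. Thus $x$ assigns $m$ signs to each edge, and $y$ selects one of them. A function $f$ on $\{\pm1\}^n$ then defines the matrix
\[
(f\circ g^n)(x,y)\coloneqq f(g^n(x,y)).
\]

\subsection{Statement of result}

Call $G$ \emph{$d$-inseparable} if $|\delta(U)|\ge d$ whenever $k/3<|U|\le 2k/3$.

\begin{theorem}\label{thm:comm}
If $G$ is $d$-inseparable and $m\ge4$, then $\rk^+(f_G\circ g^n)\ge(\sqrt m/2)^d/(k\,3^n)$.
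\end{theorem}

A graph from Fact~\ref{fact:exp} is connected, has $k-1\le n\le4k$, and is $d$-inseparable for $d\coloneqq\eta k/3\ge\eta n/12$. Choose a constant $m$ with $\sqrt m/2\ge6^{12/\eta}$. Then $(\sqrt m/2)^d\ge6^n$, which gives the following.

\begin{corollary}\label{cor:exp}
There is a constant $m$ such that, for every odd square $k\ge9$, the graph $G$ from Fact~\ref{fact:exp} satisfies $\rk^+(f_G\circ g^n)\ge2^{k-1}/k$.
\end{corollary}

\section{Reduction}\label{sec:reduction}

\subsection{From Tseitin to independent sets}

Define a graph $K$ as follows.
\begin{itemize}
\item Its nodes are the pairs $(v,\alpha)$, where $v\in V$ and $\alpha$ assigns a label $\alpha_e\in\calX$ to every edge $e\ni v$.
\item Two nodes are adjacent if they assign different labels to some edge of $G$.
\end{itemize}
For $y\in\calY^n$, call $(v,\alpha)$ \emph{$y$-good} if the signs $g(\alpha_e,y_e)$, $e\ni v$, do not violate $v$. We claim that every $\xi\in P_K$ satisfies
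\begin{equation}\label{eq:valid}
\sum_{(v,\alpha)\ y\text{-good}}\xi_{v,\alpha}~\le~k-1 .
\end{equation}
Indeed, an independent set contains at most one node $(v,\alpha)$ for each $v$. If it contained $k$ nodes that are $y$-good, their labels would combine into an $x\in\calX^n$ such that $g^n(x,y)$ violates no node. This is impossible.

Each $x\in\calX^n$ gives an independent set, consisting of the $k$ nodes whose labels agree with $x$. Such a node $(v,\alpha)$ is $y$-good exactly when $g^n(x,y)$ does not violate $v$. Hence the slack of~\eqref{eq:valid} at this independent set is $f_G(g^n(x,y))$, and Fact~\ref{fact:yan} gives
\begin{equation}\label{eq:reduction}
\xc(P_K)~\ge~\rk^+(f_G\circ g^n)-1 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $m$ from Corollary~\ref{cor:exp}, and let $k$ be the largest odd square with $2^{8m}k\le N$. Then $k=\Theta(N)$. Build $K$ from the $k$-node graph of Fact~\ref{fact:exp}. It has at most $2^{8m}k$ nodes. Its degree is at most $9\cdot2^{8m}$, because $(v,\alpha)$ and $(v',\alpha')$ can be adjacent only if $v$ and $v'$ are equal or adjacent. Add isolated nodes until there are $N$ in total; the proof of~\eqref{eq:reduction} is unaffected. Corollary~\ref{cor:exp} now gives $\xc(P_K)\ge2^{k-1}/k-1=2^{\Omega(N)}$.\qed

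\section{Communication Lower Bound}\label{sec:comm}

It remains to prove Theorem~\ref{thm:comm}.

\subsection{Proof outline}

We use two lemmas. The first concerns a single nonnegative factor and does not involve the graph. For $a\colon\calX^n\to\R$ and $y\in\calY^n$, define
\[
a^y(z)\coloneqq\E_x\bigl[\,a(x)\bigm|g^n(x,y)=z\,\bigr].
\]
In words, we set the $n$ signs selected by $y$ according to $z$ and average over all the other signs.

\begin{peeling}
For every $a\colon\calX^n\to\R_{\ge0}$ there are functions $w_C\colon\calY^n\to\R_{\ge0}$, one for each conjunction $C$, such that
\[
a^y(z)=\sum_C w_C(y)\,C(z)\quad\text{for all }y,z,
\qquad\text{and}\qquad
\|w_C\|^2\le(4/m)^{|C|}\,\|a\|^2\quad\text{for all }C.
\]
\end{peeling}

The second concerns the graph and does not involve the gadget.

\begin{widthlemma}
If $G$ is $d$-inseparable and $f_G=\sum_C W_C\,C$ with all $W_C\ge0$, then $\sum_{|C|\ge d}W_C\ge1$.
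\end{widthlemma}

We prove them in Sections~\ref{sec:peeling} and~\ref{sec:query}, after deducing the theorem.

\subsection{Deriving the bound}

\begin{claim}\label{clm:sim}
Let $f\colon\{\pm1\}^n\to[0,B]$ and $r\coloneqq\rk^+(f\circ g^n)$. Then $f=\sum_C W_C\,C$ for some coefficients satisfying $0\le W_C\le rB\,(2/\sqrt m)^{|C|}$.
\end{claim}

\begin{proof}
Write $f(g^n(x,y))=\sum_{i=1}^r a_i(x)b_i(y)$ with $a_i,b_i\ge0$, scaled so that $\max_x a_i(x)=1$. Then $\|a_i\|\le1$. Evaluating at a maximizer of $a_i$ shows that $b_i(y)\le B$ for all $y$.

Let $w_{i,C}$ be the functions that the Peeling Lemma provides for $a_i$. Fix $y$ and $z$, and average the factorization over all $x$ with $g^n(x,y)=z$. This gives
\[
f(z)=\sum_i b_i(y)\,a_i^y(z)=\sum_C\Bigl(\sum_i b_i(y)\,w_{i,C}(y)\Bigr)C(z).
\]
Now average over $y$. The coefficient of $C$ becomes
\[
W_C\coloneqq\sum_i\E[b_i\,w_{i,C}]~\le~\sum_i\|b_i\|\,\|w_{i,C}\|~\le~rB\,(2/\sqrt m)^{|C|}.\qedhere
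\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Apply Claim~\ref{clm:sim} to $f_G$ with $B=k$. There are $3^n$ conjunctions and $2/\sqrt m\le1$, so the Width Lemma gives
\[
1~\le~\sum_{|C|\ge d}W_C~\le~3^n\,rk\,(2/\sqrt m)^d.\qedhere
\]
\end{proof}

\subsection{Proof of the Peeling Lemma}\label{sec:peeling}

We use induction on $n$. For $n=0$ the function $a$ is a number, and we take it as the coefficient of the empty conjunction. For $n\ge1$, separate the first coordinate by writing $x=(u,x')$, $y=(j,y')$, and $z=(z_1,z')$. Define
\[
\mu(x')\coloneqq\E_u[a(u,x')]
\qquad\text{and}\qquad
\beta_j(x')\coloneqq\E_u[u_j\,a(u,x')].
\]

\emph{The expansion.}
The average of $a(u,x')$ over all $u$ with $u_j=z_1$ is $\mu(x')+z_1\beta_j(x')$. This is nonnegative for both values of $z_1$, so $|\beta_j|\le\mu$. Hence the three functions
\[
a_{j,*}\coloneqq\mu-|\beta_j|,\qquad
a_{j,+1}\coloneqq|\beta_j|+\beta_j,\qquad
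a_{j,-1}\coloneqq|\beta_j|-\beta_j
\]
on $\calX^{n-1}$ are nonnegative, and $\mu+z_1\beta_j=a_{j,*}+a_{j,z_1}$. Averaging over all $x'$ with $g^{n-1}(x',y')=z'$, we get
\begin{equation}\label{eq:peel}
a^y(z)=(a_{j,*})^{y'}(z')+(a_{j,z_1})^{y'}(z').
\end{equation}
Apply the induction hypothesis to each $a_{j,\sigma}$, where $\sigma\in\{*,+1,-1\}$, and call the resulting functions $w^{j,\sigma}_{C'}$. For a conjunction $C=(\sigma,C')$, set
\[
w_C(j,y')\coloneqq w^{j,\sigma}_{C'}(y').
\]
Since $C(z)$ equals $C'(z')$ if $\sigma\in\{*,z_1\}$ and is $0$ otherwise, \eqref{eq:peel} says that $a^y(z)=\sum_C w_C(y)\,C(z)$.

\emph{The norms.}
The functions $1,u_1,\dots,u_m$ are orthonormal on $\calX$. Applying Bessel's inequality for each $x'$ and averaging gives $\|\mu\|^2+\sum_j\|\beta_j\|^2\le\|a\|^2$. As $0\le a_{j,*}\le\mu$ and $0\le a_{j,\pm1}\le2|\beta_j|$, it follows that
\[
\E_j\|a_{j,*}\|^2\le\|a\|^2
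\qquad\text{and}\qquad
\E_j\|a_{j,\pm1}\|^2\le(4/m)\,\|a\|^2 .
\]
Therefore, for $C=(\sigma,C')$,
\[
\|w_C\|^2~=~\E_j\bigl\|w^{j,\sigma}_{C'}\bigr\|^2
~\le~(4/m)^{|C'|}\;\E_j\|a_{j,\sigma}\|^2
~\le~(4/m)^{|C|}\,\|a\|^2 .
\]
This completes the induction.\qed

\section{Query Lower Bound}\label{sec:query}

Finally, we prove the Width Lemma. Call $U\subseteq V$ \emph{small} if $|U|\le k/3$, and define
\[
\psi\coloneqq\sum_{U\text{ small}}s_U .
\]
Under this signed weighting of the inputs, every parity constraint appears to hold.

\begin{claim}\label{clm:negative}
Distinct small sets $U$ have distinct cuts $\delta(U)$, and $\E[\psi f_G]=-1$.
\end{claim}

\begin{proof}
If $U\ne U'$ are small, then $U\sd U'$ is neither empty nor all of $V$. Since $G$ is connected, $\delta(U)\sd\delta(U')=\delta(U\sd U')\ne\emptyset$. By~\eqref{eq:chars}, the functions $s_U$ with $U$ small are thus orthonormal. They include $s_\emptyset=1$ and, as $k\ge3$, every $s_v$. So $\E[\psi]=\E[\psi s_v]=1$ for all $v$, and the definition of $f_G$ gives $\E[\psi f_G]=-1$.
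\end{proof}

\begin{claim}\label{clm:positive}
Every conjunction $C$ has $\E[\psi C]\ge-1$. If $|C|<d$, then $\E[\psi C]\ge0$.
\end{claim}

\begin{proof}
Let $S\subseteq E$ be the set of edges that $C$ reads, and let $\calU$ be the family of small sets $U$ with $\delta(U)\subseteq S$. By~\eqref{eq:chars}, on the subcube $C^{-1}(1)$ the function $s_U$ is constant if $\delta(U)\subseteq S$ and has mean zero otherwise. So for any $z$ in this subcube,
\[
\E[\psi C]=2^{-|S|}\,t,
\qquad\text{where}\quad t\coloneqq\sum_{U\in\calU}s_U(z).
\]
Members of $\calU$ have distinct cuts, so $|t|\le|\calU|\le2^{|S|}$. This proves the first statement.

Now let $|S|<d$ and $U,U'\in\calU$. The set $U\sd U'$ has at most $2k/3$ nodes, and its cut lies in $S$. Since $G$ is $d$-inseparable, $U\sd U'$ is small, so it belongs to $\calU$. Thus $\calU$ is a group under $\sd$, and
\[
t^2=\sum_{U,U'\in\calU}s_{U\sd U'}(z)=|\calU|\,t .
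\]
Hence $t\ge0$.
\end{proof}

If $f_G=\sum_C W_C\,C$ with all $W_C\ge0$, the two claims give
\[
-1~=~\E[\psi f_G]~=~\sum_C W_C\,\E[\psi C]~\ge~-\sum_{|C|\ge d}W_C .
\]
This proves the Width Lemma, and with it Theorems~\ref{thm:comm} and~\ref{thm:main}.\qed

\end{document}
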